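\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\numberwithin{equation}{section}

\begin{document}

\title[Nodal length and trispectrum via the divergence theorem]
{Nodal Length and Sample Trispectrum of Random Spherical Harmonics:
a Short Proof of their Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}


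\begin{abstract}
Marinucci, Rossi and Wigman proved that the standardized nodal length of a
random spherical harmonic $f_\ell$ agrees with a multiple of
$\int H_4(f_\ell)$ up to a mean square error $O(1/\log\ell)$. Their argument
rests on Wigman's asymptotic formula for the variance of the nodal length. We
give a short proof, with the same rate, which needs neither that formula nor
the two-point Kac--Rice formula. The divergence theorem expresses the
difference of the two functionals as the integral of a square-integrable field
whose covariance can be bounded in absolute value. Wigman's formula comes out
as a corollary.
\end{abstract}

\maketitle

\begin{itemize}
\item \textbf{AMS Classification}: 60G60, 60G15, 33C55.
\item \textbf{Keywords and Phrases}: Random Spherical Harmonics, Nodal Length,
Wiener Chaos, Sample Trispectrum, Divergence Theorem.
\end{itemize}

\section{Introduction and Main Results}

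\subsection{Background}

Put $\lambda=\ell(\ell+1)$, and let $\cE_\ell$ be the space of real solutions
of $\Delta h=-\lambda h$ on the unit sphere $\Sp$. Given an $L^2$-orthonormal
basis $\{Y_{\ell m}\}$ of $\cE_\ell$ and independent standard Gaussian
variables $a_m$, the random spherical harmonic of degree $\ell$ is
\[
f_\ell=\sqrt{\frac{4\pi}{2\ell+1}}\sum_{m=-\ell}^{\ell}a_mY_{\ell m}.
\]
Its covariance is $\E[f_\ell(x)f_\ell(y)]=P_\ell(\langle x,y\rangle)$, with
$P_\ell$ the Legendre polynomial. We are concerned with the nodal length
$\cL_\ell=\len f_\ell^{-1}(0)$. Although its mean is $2\pi\sqrt{\lambda/2}$,
its variance is only logarithmic: a delicate analysis of the two-point
Kac--Rice formula led Wigman \cite{Wig} to
\begin{equation}\label{wigman}
\var\cL_\ell=\frac{\log\ell}{32}+O(1).
\end{equation}
Marinucci, Rossi and Wigman \cite{MRW} then traced these fluctuations to a
single polynomial statistic, the rescaled sample trispectrum
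\[
\cM_\ell=-\frac1{96}\sqrt{\frac\lambda2}\int_{\Sp}H_4(f_\ell(x))\,dx,
\qquad H_4(u)=u^4-6u^2+3 .
\]

\subsection{Main Results}

The purpose of this note is to give a simpler proof of their theorem. We begin
with the size of $\cM_\ell$. This is known from \cite{MW}, and we include the
few lines of its proof.

\begin{lemma}\label{varM}
As $\ell\to\infty$, $\var\cM_\ell=\frac1{32}\log\ell+O(1)$.
\end{lemma}

Write $\widetilde Z=(Z-\E Z)/\sqrt{\var Z}$. The second estimate below is the
main theorem of \cite{MRW}; the first is implicit there.

\begin{theorem}\label{main}
As $\ell\to\infty$,
\[
\var(\cL_\ell-\cM_\ell)=O(1)\qquad\text{and}\qquad
\E\big[(\widetilde\cL_\ell-\widetilde\cM_\ell)^2\big]
=O\Big(\frac1{\log\ell}\Big).
\]
In particular
$\widetilde\cL_\ell=\widetilde\cM_\ell+O_p(1/\sqrt{\log\ell})$.
\end{theorem}

We do not assume \eqref{wigman}, and the same argument proves it.

\begin{corollary}\label{cor}
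The variance asymptotics \eqref{wigman} hold.
\end{corollary}

The inputs we quote are textbook facts, stated in Appendix \ref{app:facts}:
the Kac--Rice formula for the \emph{mean} length, Wick's formula, and the
leading-order asymptotics of Legendre polynomials and their derivatives.

\subsection{Discussion and Comparison with Earlier Work}

In \cite{MRW} the two variances and the covariance of $\cL_\ell$ and
$\cM_\ell$ are each found to be $\frac1{32}\log\ell+O(1)$. The hardest of the
three evaluations, \eqref{wigman}, is imported from \cite{Wig}. Analogous
results were later obtained by Todino \cite{Tod} for shrinking caps and by
Vidotto \cite{Vid} in the plane. To estimate $\cL_\ell-\cM_\ell$ directly, one
has to deal with two obstacles.

The first is the tail of the Wiener chaos expansion. The usual density
$\delta(f_\ell)|\nabla f_\ell|$ is not square-integrable, so, as Gass
\cite{Gas} points out, the inequality of Arcones \cite{Arc} does not apply to
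it directly. Strongly correlated pairs of points therefore receive a separate
treatment, typically by a partition into singular and non-singular pairs of
cells, as in \cite{NPR}. We use another density instead. It comes from the
closed Kac--Rice formula of Angst and Poly \cite[Section 2.4]{AP}, who devised
it in the flat setting in order to apply Malliavin calculus to nodal volumes.
This density is square-integrable, and Arcones' argument then handles all
chaoses of order at least six, and all pairs of points, at once.

The second obstacle is the fourth chaos, which involves the gradient. It is
well known that Green's identity kills the second chaos (see \cite{Ros}).
Compact forms of the expansion were found in \cite{MRT,ST}, and Stecconi and
Todino \cite{ST} also integrate by parts to remove the term
$f_\ell^2|\nabla f_\ell|^2$ from the fourth chaos. This leaves
$|\nabla f_\ell|^4$. We integrate by parts once more, and obtain exactly
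$\cM_\ell$ plus a remainder in which every monomial, in every frame, contains
a derivative in the second direction. Derivatives across the geodesic joining
two points decorrelate faster than the field itself, so the remainder is
controlled by upper bounds alone. To our knowledge, this step and the use of
the Angst--Poly formula for the tail have not appeared before.

\subsection{Outline of the paper}

Section \ref{sec:dec} derives an exact formula for
$\cL_\ell-\E\cL_\ell-\cM_\ell$. Section \ref{sec:main} deduces the results
from one covariance bound, Proposition \ref{key}, which is proved in Section
\ref{sec:key}. The Appendix lists the classical facts we quote and computes
the covariances of the derivatives of $f_\ell$.

\section{The $L^2$ Decomposition of the Nodal Length}\label{sec:dec}

From now on $\ell\ge5$ and $f=f_\ell$. Implied constants are absolute unless
we say otherwise. We normalize the gradient, Hessian and divergence as
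\[
D=\lambda^{-1/2}\nabla,\qquad D^2=\lambda^{-1}\nabla^2,\qquad
\Div=\lambda^{-1/2}\operatorname{div},
\]
and write $h_i$, $h_{ij}$ for the components of $Dh$, $D^2h$ in an orthonormal
frame. For $h\in\cE_\ell$ we have $\Div Dh=h_{11}+h_{22}=-h$. Hence, in every
such frame,
\begin{equation}\label{T}
T(h):=-h|Dh|^2-D^2h(Dh,Dh)=h_{11}h_2^2-2h_{12}h_1h_2+h_{22}h_1^2 .
\end{equation}
By Lemma \ref{cov}(a), at any point and in any frame
\begin{equation}\label{X}
X=\Big(f,\ \sqrt2f_1,\ \sqrt2f_2,\ \frac{f_{12}}\sigma,\
\frac{f_{22}+f/2}\sigma\Big),\qquad \sigma^2=\frac18-\frac1{4\lambda},
\end{equation}
is a standard Gaussian vector in $\mathbb R^5$. It determines $f$, $Df$ and
$D^2f$ at that point.

\subsection{A square-integrable density}

The next identity is the Angst--Poly formula, written on the sphere.

\begin{lemma}\label{closed}
Let $\eta=(f^2+|Df|^2)^{1/2}$ and
$G=\dfrac{|f|}{2\eta}-\dfrac{\sgn(f)\,T(f)}{2\eta^3}$. Then
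\[
\cL_\ell=\sqrt\lambda\int_{\Sp}G(x)\,dx\quad\text{a.s.},
\qquad\text{and}\qquad \E[G(x)^2]\le6\quad\text{for all }x.
\]
\end{lemma}

\begin{proof}
Almost surely $f$ has no critical zero, by (F1). Then $V=Df/\eta$ is a smooth
vector field, and on the nodal line it is the unit normal pointing into
$\{f>0\}$. The divergence theorem on $\{f>0\}$ and on $\{f<0\}$ gives
\[
2\cL_\ell=-\sqrt\lambda\int_{\Sp}\sgn(f)\Div V\,dx .
\]
Since $\langle Df,D\eta\rangle=-T(f)/\eta$, we have
$\Div V=-f/\eta+T(f)/\eta^3$, and the identity follows.

In operator norm, \eqref{T} gives $|T(f)|\le\|D^2f\|\,\eta^2$, and \eqref{X}
gives $\|D^2f\|\le|f|/2+|(X_4,X_5)|$. Therefore
\[
|G|\le\frac12+\frac{\|D^2f\|}{2\eta}\le1+\frac{|(X_4,X_5)|}{|(X_1,X_2,X_3)|}.
\]
The last ratio has second moment $\E[\chi_2^2]\,\E[1/\chi_3^2]=2$.
\end{proof}

\subsection{The chaoses of order at most five}

By Lemma \ref{closed}, $\cL_\ell$ is square-integrable. Let
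$\proj[\,\cdot\,|q]$ be the projection on the $q$-th Wiener chaos of the
variables $a_m$. For a homogeneous polynomial $Q$ of degree $q$ on $\cE_\ell$
we use the Wick notation $\wick{Q(f)}=\proj[Q(f)|q]$. It is linear in $Q$, and
$\wick{f(x)^4}=H_4(f(x))$.

\begin{lemma}\label{low}
We have $\proj[\cL_\ell|q]=0$ for $q=1,2,3,5$, and
\[
\proj[\cL_\ell|4]=\cM_\ell-\frac1{16}\sqrt{\frac\lambda2}\int_{\Sp}W(x)\,dx,
\qquad W(x)=\wick{f(x)\,T(f)(x)}\,.
\]
\end{lemma}

\begin{proof}
By (F3), the projections can be read off from the Taylor coefficients at $t=0$
of the mean nodal length of $f+th$, where $h\in\cE_\ell$.

Let $\xi$ be a standard Gaussian vector in $\mathbb R^2$. The moments of
$|\xi|$ of orders $1,3,5$ are $\sqrt{\pi/2}$ times $1,3,15$, and the averages
of $\cos^2$ and $\cos^4$ are $\frac12$ and $\frac38$. So, as $b\to0$ in
$\mathbb R^2$,
\begin{align*}
\E|\xi+b|&=e^{-|b|^2/2}\,\E\big[|\xi|\cosh\langle\xi,b\rangle\big]\\
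&=\sqrt{\frac\pi2}\,e^{-|b|^2/2}
\Big(1+\frac{3|b|^2}4+\frac{15|b|^4}{64}+O(|b|^6)\Big)\\
&=\sqrt{\frac\pi2}\Big(1+\frac{|b|^2}4-\frac{|b|^4}{64}+O(|b|^6)\Big).
\end{align*}
Take $\xi=\sqrt2Df(x)$, which is independent of $f(x)$, and
$b=\sqrt2\,tDh(x)$. The Kac--Rice formula (F1) shows that the mean nodal
length of $f+th$ is
\begin{align*}
&\sqrt{\frac\lambda2}\int_{\Sp}\frac{e^{-t^2h^2/2}}{\sqrt{2\pi}}\,
\E\big|\xi+\sqrt2\,tDh\big|\,dx\\
&\quad=\frac12\sqrt{\frac\lambda2}\int_{\Sp}\Big[1+t^2\,\frac{|Dh|^2-h^2}2
+t^4\Big(\frac{h^4}8-\frac{h^2|Dh|^2}4-\frac{|Dh|^4}{16}\Big)\Big]dx
+O_{\ell,h}(t^6).
\end{align*}
The following three divergences have integral zero:
\begin{align*}
\Div(h\,Dh)&=|Dh|^2-h^2,\\
\Div(h^3Dh)&=3h^2|Dh|^2-h^4,\\
\Div(h|Dh|^2Dh)&=|Dh|^4-3h^2|Dh|^2-2hT(h).
\end{align*}
By the first, the coefficient of $t^2$ vanishes. By the other two,
$\int h^2|Dh|^2=\frac13\int h^4$ and $\int|Dh|^4=\int h^4+2\int hT(h)$. As
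$\frac18-\frac1{12}-\frac1{16}=-\frac1{48}$, the coefficient of $t^4$ is
\[
-\sqrt{\frac\lambda2}\int_{\Sp}\Big(\frac{h^4}{96}+\frac{hT(h)}{16}\Big)dx .
\]
There are no terms in $t$, $t^3$ or $t^5$, so (F3) gives the lemma.
\end{proof}

Since $G\in L^2(\Sp\times\Omega)$, the chaos projections commute with the
integral in Lemma \ref{closed}. Using Lemma \ref{low} for $q\le5$ and Lemma
\ref{closed} for $q\ge6$, we arrive at the exact formula
\begin{equation}\label{exact}
\cL_\ell-\E\cL_\ell=\cM_\ell+\sqrt\lambda\int_{\Sp}R(x)\,dx,
\end{equation}
where
\begin{equation}\label{R}
R(x)=U(x)-\frac{W(x)}{16\sqrt2},\qquad U(x)=\sum_{q\ge6}\proj[G(x)|q].
\end{equation}

\section{Proof of the Main Results (Theorem \protect\ref{main} and Corollary
\protect\ref{cor})}\label{sec:main}

\subsection{Proof of Lemma \protect\ref{varM}}

\begin{proof}
By (F2), $\E[H_4(f(x))H_4(f(y))]=24P_\ell(\langle x,y\rangle)^4$. Use
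$|P_\ell|\le1$ for $\theta\le1/\ell$ and \eqref{darboux} for
$\theta\ge1/\ell$. With $\omega=(\ell+\frac12)\theta-\frac\pi4$, we get
\[
\var\cM_\ell=\frac{\pi^2\lambda}{48}\int_0^{\pi/2}P_\ell(\cos\theta)^4
\sin\theta\,d\theta
=\frac{\lambda}{12\ell^2}\int_{1/\ell}^{\pi/2}\frac{\cos^4\omega}{\sin\theta}
\,d\theta+O(1).
\]
The function $\cos^4\omega-\frac38$ has a primitive in $\theta$ of size
$O(1/\ell)$, while $1/\sin\theta$ is monotone and $O(\ell)$ on the interval.
Integrating by parts, we may replace $\cos^4\omega$ by $\frac38$ at a cost of
$O(1)$. Finally, $\int_{1/\ell}^{\pi/2}d\theta/\sin\theta=\log\ell+O(1)$.
\end{proof}

For $x,y\in\Sp$ at geodesic distance $\theta$, set
\[
\rho=\rho(x,y)=(1+\ell\sin\theta)^{-1/2}.
\]
All we need to know about $R$ is the following bound.

\begin{proposition}\label{key}
Uniformly in $\ell$ and in $x,y\in\Sp$,
\[
\E[R(x)R(y)]=O(\rho^6),\qquad \E[R(x)H_4(f(y))]=O(\rho^6).
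\]
\end{proposition}

\subsection{Proof of Theorem \protect\ref{main}}

\begin{proof}
The substitution $\psi=\ell\theta$ gives
\begin{equation}\label{rho6}
\begin{split}
\lambda\iint_{\Sp\times\Sp}\rho^6\,dx\,dy
&=16\pi^2\lambda\int_0^{\pi/2}\frac{\sin\theta\,d\theta}{(1+\ell\sin\theta)^3}\\
&\le\frac{16\pi^2\lambda}{\ell^2}\int_0^\infty
\frac{\psi\,d\psi}{(1+2\psi/\pi)^3}=O(1).
\end{split}
\end{equation}
Hence $\var(\cL_\ell-\cM_\ell)=O(1)$ by \eqref{exact} and Proposition
\ref{key}. Non-zero vectors of a normed space satisfy
$\big\|u/\|u\|-v/\|v\|\big\|\le2\|u-v\|/\|v\|$. By Lemma \ref{varM} and the
bound just proved, $u=\cL_\ell-\E\cL_\ell$ and $v=\cM_\ell$ are non-zero in
$L^2(\Omega)$ for large $\ell$, and
\[
\E\big[(\widetilde\cL_\ell-\widetilde\cM_\ell)^2\big]
\le\frac{4\var(\cL_\ell-\cM_\ell)}{\var\cM_\ell}=O\Big(\frac1{\log\ell}\Big).
\]
The statement in probability follows by Chebyshev's inequality.
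\end{proof}

\subsection{Proof of the Variance Asymptotics (Corollary \protect\ref{cor})}

\begin{proof}
By \eqref{rho6} and the second bound of Proposition \ref{key}, the two terms
on the right of \eqref{exact} have covariance $O(1)$. The second of them has
variance $O(1)$. Thus $\var\cL_\ell=\var\cM_\ell+O(1)$, and Lemma \ref{varM}
applies.
\end{proof}

\section{Proof of Proposition \protect\ref{key}}\label{sec:key}

\begin{proof}
The variables $U$ and $W$ in \eqref{R} do not depend on a frame. We may
therefore use at $x$ and $y$ the frames of Lemma \ref{cov}, whose second
vector is normal to a great circle through both points. Since $U$ is
orthogonal to the fourth chaos, it is enough to bound $\E[W(x)W(y)]$,
$\E[W(x)H_4(f(y))]$ and $\E[U(x)U(y)]$.

\smallskip
\emph{The fourth chaos.} By \eqref{T},
\[
W=\wick{ff_{11}f_2^2}-2\,\wick{ff_{12}f_1f_2}+\wick{ff_{22}f_1^2}\,,
\]
and each monomial contains $f_2$ or $f_{22}$. Wick's formula (F2) expresses
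$\E[W(x)W(y)]$ and $\E[W(x)H_4(f(y))]$ as sums of boundedly many products of
four covariances, each between a factor at $x$ and a factor at $y$. By Lemma
\ref{cov}(b), all four are $O(\rho)$ and at least one is $O(\rho^3)$. So every
product is $O(\rho^6)$.

\smallskip
\emph{The higher chaoses.} Here we follow the argument behind Arcones'
inequality \cite[Lemma 1]{Arc}. The variables $G(x)$ and $G(y)$ are one and
the same square-integrable function, evaluated at the standard Gaussian
vectors $X(x)$ and $X(y)$. Its Hermite expansion provides symmetric tensors
$c_q\in(\mathbb R^5)^{\otimes q}$ such that
\[
\proj[G(z)|q]=\sum_{i_1,\dots,i_q}c_q(i_1,\dots,i_q)\,
\wick{X_{i_1}(z)\cdots X_{i_q}(z)}\,,\qquad z=x,y,
\]
and $\sum_qq!\,|c_q|^2=\E[G(x)^2]\le6$. Let $K=(\E[X_i(x)X_j(y)])_{i,j}$. Its
operator norm satisfies $\|K\|\le1$ by the Cauchy--Schwarz inequality, and
$\|K\|=O(\rho)$ by Lemma \ref{cov}(b), since $\sigma^2\ge\frac1{12}$. By (F2),
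\[
\big|\E[U(x)U(y)]\big|
=\Big|\sum_{q\ge6}q!\,\langle c_q,K^{\otimes q}c_q\rangle\Big|
\le\sum_{q\ge6}q!\,|c_q|^2\|K\|^q\le6\|K\|^6=O(\rho^6).\qedhere
\]
\end{proof}

\appendix

\section{Background Material}

\subsection{Classical facts}\label{app:facts}

\textbf{(F1) The Kac--Rice formula for the mean.} Let $g$ be a smooth Gaussian
field on $\Sp$, not necessarily centred, with $(g(x),\nabla g(x))$
non-degenerate for every $x$. Almost surely $g$ has no critical zero, and
\[
\E\len g^{-1}(0)=\int_{\Sp}p_{g(x)}(0)\,
\E\big[|\nabla g(x)|\,\big|\,g(x)=0\big]\,dx,
\]
where $p_{g(x)}$ is the density of $g(x)$. This is \cite[Proposition 6.12 and
Theorem 6.8]{AW}, read in stereographic charts. It applies to $g=f+th$ by
Lemma \ref{cov}(a).

\smallskip\noindent
\textbf{(F2) Wick's formula} \cite[Theorem 3.9]{Jan}. For centred, jointly
Gaussian variables,
\[
\E\big[\wick{\xi_1\cdots\xi_q}\ \wick{\zeta_1\cdots\zeta_q}\big]
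=\sum_{\tau\in S_q}\prod_{i=1}^q\E[\xi_i\zeta_{\tau(i)}].
\]

\smallskip\noindent
\textbf{(F3) Chaos projections from shifts.} Let $\E[F(f)^2]<\infty$. There
are homogeneous polynomials $Q_q$ of degree $q$ on $\cE_\ell$ such that, for
all $h\in\cE_\ell$ and $t\in\mathbb R$,
\[
\proj[F(f)|q]=\wick{Q_q(f)}\qquad\text{and}\qquad
\E F(f+th)=\sum_{q\ge0}t^qQ_q(h).
\]
This standard device is known as the $S$-transform. To verify it, regard $F$ as
a function of $a=(a_m)$ and expand it in the basis
$H_\alpha(a)=\prod_mH_{\alpha_m}(a_m)=\wick{a^\alpha}$. One has
$\E H_\alpha(a+b)=b^\alpha$, and the functional
$F\mapsto\E F(a+b)=\E[F(a)e^{\langle a,b\rangle-|b|^2/2}]$ is continuous on
$L^2$.

\smallskip\noindent
\textbf{(F4) Legendre polynomials.} Uniformly for
$1/\ell\le\theta\le\pi-1/\ell$,
\begin{align}
P_\ell(\cos\theta)&=\sqrt{\frac2{\pi\ell\sin\theta}}
\Big[\cos\Big(\big(\ell+\tfrac12\big)\theta-\frac\pi4\Big)
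+O\Big(\frac1{\ell\sin\theta}\Big)\Big],\label{darboux}\\
P_\ell^{(k)}(\cos\theta)&=O\Big(\Big(\frac\ell{\sin\theta}\Big)^k
\frac1{\sqrt{\ell\sin\theta}}\Big),\qquad0\le k\le4.\label{deriv}
\end{align}
Both are contained in Darboux's formula for Jacobi polynomials
\cite[Theorem 8.21.13]{Sze}, because the $k$-th derivative of $P_\ell$ is
$2^{-k}(\ell+1)\cdots(\ell+k)P_{\ell-k}^{(k,k)}$.

\subsection{Covariances of the derivatives}

\begin{lemma}\label{cov}
Let $x,y$ lie on a great circle, and take along it a continuous orthonormal
frame with first vector tangent and second vector normal to the circle.

\textup{(a)} The vector $X(x)$ in \eqref{X} is standard Gaussian.

\textup{(b)} For $\xi,\zeta\in\{f,f_1,f_2,f_{11},f_{12},f_{22}\}$ we have
$\E[\xi(x)\zeta(y)]=O(\rho)$. If $\xi\in\{f_2,f_{12},f_{22}\}$, this improves
to $O(\rho^3)$.
\end{lemma}

\begin{proof}
By isotropy, take the circle to be the equator, with longitude $s$ and
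latitude $t$. The Christoffel symbols of the metric $\cos^2t\,ds^2+dt^2$
vanish at $t=0$. Writing $\partial=\lambda^{-1/2}\,d/ds$, we thus have on the
equator
\begin{equation}\label{ops}
f_1=\partial f,\qquad f_{11}=\partial^2f,\qquad
f_{22}=-(1+\partial^2)f,\qquad f_{12}=\partial f_2,
\end{equation}
and also $f_2=\lambda^{-1/2}\,df/dt$ and $f_{22}=\lambda^{-1}d^2f/dt^2$. Put
$\theta=s-s'$, $p(\theta)=P_\ell(\cos\theta)$ and
$r(\theta)=P_\ell'(\cos\theta)/\lambda$. Differentiating the covariance
$P_\ell(\cos t\cos t'\cos\theta+\sin t\sin t')$ at $t=t'=0$ gives
\begin{equation}\label{table}
\begin{aligned}
\E[f(x)f(y)]&=p(\theta),&\qquad \E[f_2(x)f(y)]&=0,\\
\E[f_2(x)f_2(y)]&=r(\theta),&\qquad \E[f_{22}(x)f(y)]&=-r(\theta)\cos\theta.
\end{aligned}
\end{equation}
All the other covariances follow by applying \eqref{ops} in $s$ and $s'$.

(a) Recall that $P_\ell(1)=1$, $P_\ell'(1)=\lambda/2$ and
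$P_\ell''(1)=\lambda(\lambda-2)/8=\lambda^2\sigma^2$. At $\theta=0$ we find
$\E f^2=1$, $\E f_1^2=\E f_2^2=-\E[ff_{22}]=\frac12$, and
\begin{align*}
\E f_{12}^2&=-\partial^2r(0)=\sigma^2,\\
\E f_{22}^2&=(1+\partial^2)(r\cos)(0)
=\tfrac12-\sigma^2-\tfrac1{2\lambda}=\tfrac14+\sigma^2 .
\end{align*}
The remaining covariances among $f,f_1,f_2,f_{12},f_{22}$ vanish, either by
the zero in \eqref{table} or as odd derivatives of even functions at $0$. This
proves (a).

(b) If $\ell\sin\theta\le1$, then $\rho^2\ge\frac12$, and (a) with the
Cauchy--Schwarz inequality suffices. Suppose $\ell\sin\theta\ge1$. By
\eqref{ops} and \eqref{table}, each covariance is a linear combination, with
bounded coefficients, of $\partial^jp$ ($j\le4$) and $\partial^jr$ ($j\le2$).
When $\xi\in\{f_2,f_{12},f_{22}\}$, only the $\partial^jr$ are needed.

By the chain rule, the $j$-th derivative of $P_\ell^{(k)}(\cos\theta)$ in
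$\theta$ is a sum of terms
$P_\ell^{(k+i)}(\cos\theta)\,O(\sin^{2i-j}\theta)$ with $0\le i\le j$. By
\eqref{deriv}, for $k+j\le4$ each term is at most a constant times
\[
\ell^j\Big(\frac\ell{\sin\theta}\Big)^k(\ell\sin\theta)^{i-j}\rho
\le\ell^j\Big(\frac\ell{\sin\theta}\Big)^k\rho .
\]
The case $k=0$ gives $\partial^jp=O(\rho)$, and the case $k=1$ gives
$\partial^jr=O\big(\rho/(\ell\sin\theta)\big)=O(\rho^3)$.
\end{proof}

\end{document}
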